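\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tA}{\tilde A}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Remote sensing with the optimal number of random antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An array of $n$ randomly placed antennas yields $n^2$ dependent measurements of a scene with $N$ resolution cells. H\"ugel, Rauhut and Strohmer proved that $\ell_1$-minimization stably recovers a fixed $s$-sparse scene with probability $1-\varepsilon$ if $n^2\ge CsL^2$, where $L=\log(N/\varepsilon)$. We prove that $n^2\ge CL(s+L)$ suffices. This condition is necessary up to a constant when $\varepsilon$ is at most a negative power of $N$ and $s_0\le s\le N^{1-\gamma}$. Under the weaker hypothesis we also improve the error bound, from $\sqrt s\,\eta+\sigma_s(x)_1$ to $\eta+\sqrt{L/n}\,(\sqrt s\,\eta+\sigma_s(x)_1)$. Finally, we prove the restricted isometry property of the scattering matrix with $s^{2/3}$ antennas, up to logarithmic factors, where earlier arguments need more than $s$.

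\medskip\noindent
{\bf AMS Subject Classification:} 94A12, 60B20, 65F22, 90C25

\medskip\noindent
{\bf Keywords:} Compressive sensing, random arrays, $\ell_1$-minimization, dual certificate, restricted isometry property
\end{abstract}

\section{Introduction}

We ask how many antennas are needed to image a sparse collection of distant point targets. Each antenna transmits in turn and all antennas record the echo. Thus $n$ antennas produce $n^2$ measurements, and one may hope to find $s$ targets with not many more than $\sqrt s$ antennas.

Fannjiang, Strohmer and Yan \cite{FSY} proposed to place the antennas at random and to reconstruct by $\ell_1$-minimization. Their analysis assumes randomly located targets. H\"ugel, Rauhut and Strohmer \cite{HRS} removed this assumption and proved stable recovery of an arbitrary fixed scene on $N$ cells from $n^2\ge Cs\log^2(N/\varepsilon)$ measurements, with failure probability $\varepsilon$. Rossi, Haimovich and Eldar \cite{RHE} obtained the same scaling for arrays with separate transmitters and receivers. They also gave a guarantee for all sparse scenes at once. It rests on coherence, and therefore needs a number of measurements that is quadratic in $s$. To our knowledge these are the best results for this model.

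They leave three gaps. First, independent Fourier samples need only one logarithm \cite{CRT,CP}. Second, the error bound in \cite{HRS} exceeds by a factor $\sqrt s$ the one that the restricted isometry property (RIP) would give. Third, the RIP itself was left as an open problem in \cite{HRS}. In this paper we close the first gap and prove a matching lower bound. We narrow the other two by polynomial factors: the loss $s^{1/2}$ becomes $s^{1/4}$, and the number of antennas needed for the RIP drops from $s$ to $s^{2/3}$, both up to logarithms.

The difficulty is that the $n^2\times N$ matrix depends on only $n$ random points. It is a Khatri--Rao product of a random Fourier matrix with itself. The RIP bounds for such products in \cite{KM} need more than $s$ rows per factor, while the much stronger bounds in \cite{FJ} require independent columns. Moreover, a cluster of $k$ antennas produces $k^2$ nearly identical measurements. Because of this effect, the RIP fails for \emph{every} array with $n^2\ll s\log^2(N/s)$, see Proposition~\ref{prop:norip}. We show that for a fixed scene, harmful clusters are either too unlikely to matter or can be avoided when the dual certificate is built. The reconstruction method itself is unchanged and uses all the data.

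Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:general} contains a deterministic recovery criterion, and Section~\ref{sec:cond} provides estimates for subarrays. In Section~\ref{sec:nonuniform} we construct dual certificates and prove the main theorem. The RIP is treated in Section~\ref{sec:rip} and the lower bounds in Section~\ref{sec:lower}.

\section{Problem formulation and main results}\label{sec:main}

\subsection{Array imaging setup}

We use the model of \cite{FSY,HRS}. The antenna positions $b_1,\dots,b_n$ are independent and uniform in $[0,B]^2$. The targets lie in a parallel plane at distance $z_0$, on the grid $r_\ell=r_0+d_0\ell$, where $\ell\in\Gamma:=\{1,\dots,\sqrt N\}^2$ and $N\ge4$. At wavelength $\lambda$, the far field and Born approximations lead to the \emph{random scattering matrix}
\[
A_{(j,k),\ell}=\widehat G(b_j,r_\ell)\widehat G(b_k,r_\ell),\qquad
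\widehat G(b,r)=\exp\Big(\frac{2\pi iz_0}{\lambda}+\frac{\pi i\|r-b\|_2^2}{\lambda z_0}\Big),
\]
with $(j,k)\in[n]^2$ and $\ell\in\Gamma$. As in those papers, we assume the aperture condition that $\rho:=d_0B/(\lambda z_0)$ is a positive integer.

The points $t_j:=-\rho b_j/B$ are then independent and uniform on the torus $\R^2/\Z^2$. Expanding the square shows that, up to unimodular row factors and deterministic unimodular column factors,
\begin{equation}\label{eq:A}
A_{(j,k),\ell}=\chi_\ell(t_j+t_k),\qquad \chi_\ell(t):=\exp(2\pi i\langle\ell,t\rangle).
\end{equation}
These factors do not affect our theorems, so we work with \eqref{eq:A}. The matrix $\tA:=A/n$ has columns of unit norm.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\circ$ for the entrywise product, $\one$ for the all-ones vector and $\mathbf e_j$ for the standard basis vectors. A subscript $T\subset\Gamma$ restricts a vector to its entries in $T$, and a measurement matrix to its columns in $T$. The letters $C,c$ denote positive universal constants that may change from line to line.

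\subsection{Compressive sensing}

Given $y=Ax+e$ with $\|e\|_2\le\eta n$, we estimate the scene $x\in\C^N$ by a solution $\widehat x$ of
\begin{equation}\label{eq:bp}
\min_{z\in\C^N}\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\le\eta n .
\end{equation}
Let $\sigma_s(x)_1$ be the $\ell_1$-distance from $x$ to the set of $s$-sparse vectors. By \cite[Theorem 2.1]{HRS}, if $x$ is fixed and $n^2\ge Cs\log^2(N/\varepsilon)$, then with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:old}
\|x-\widehat x\|_2\le C\big(\sqrt s\,\eta+\sigma_s(x)_1\big).
\end{equation}

The restricted isometry constant is $\delta_s:=\max_{|T|\le s}\|\tA_T^*\tA_T-\Id\|$. If $\delta_{2s}\le1/2$, then
\begin{equation}\label{eq:riperr}
\|x-\widehat x\|_2\le C\big(\eta+\sigma_s(x)_1/\sqrt s\big)
\end{equation}
holds for all $x$ simultaneously \cite[Theorem 6.12]{FR}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
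Let $x\in\C^N$, $1\le s\le N$, $0<\varepsilon\le1/2$ and $L=\log(N/\varepsilon)$. Assume that
\begin{equation}\label{eq:cond}
n^2\ge C\,L\,(s+L).
\end{equation}
Then with probability at least $1-\varepsilon$ the following holds. For all $\eta\ge0$ and all $e$ with $\|e\|_2\le\eta n$, every solution of \eqref{eq:bp} with $y=Ax+e$ satisfies
\begin{equation}\label{eq:err}
\|x-\widehat x\|_2\le C\eta+C\sqrt{\frac Ln}\,\big(\sqrt s\,\eta+\sigma_s(x)_1\big).
\end{equation}
\end{theorem}

The next result shows that \eqref{eq:cond} cannot be improved, even if one asks only for the weaker estimate \eqref{eq:old}.

\begin{theorem}\label{thm:lower}
There are universal constants $c,s_0>0$ with the following property. Let $0<\gamma<1$, $K\ge1$, $N\ge N_0(\gamma,K)$, $s_0\le s\le N^{1-\gamma}$ and $0<\varepsilon\le 1/2$. Suppose that for each $s$-sparse $x$ and each $\eta>0$, with probability at least $1-\varepsilon$, some solution of \eqref{eq:bp} with $y=Ax$ satisfies $\|x-\widehat x\|_2\le K\sqrt s\,\eta$. Then
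\[
n^2\ge c\,\log(1/\varepsilon)\,\big(s+\log(1/\varepsilon)\big).
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Since $L(s+L)\le2sL^2$ and \eqref{eq:cond} implies $L\le n$, Theorem~\ref{thm:main} contains the main theorem of \cite{HRS}, apart from the numerical values of the constants, which we do not track. The required number of measurements drops by a factor of order $\min\{s,L\}$.
\item[(b)] If $\varepsilon\le N^{-\beta}$, then $\log(1/\varepsilon)\ge\beta L/(1+\beta)$, so the two theorems match up to a constant depending on $\beta$. This is the sense in which the bound of \cite{CRT} for independent samples is optimal. We do not claim a matching lower bound for constant $\varepsilon$.
\item[(c)] For $s\ge L$, the condition reads $n^2\ge Cs\log(N/\varepsilon)$, and \eqref{eq:err} is at most $C(sL)^{1/4}\big(\eta+\sigma_s(x)_1/\sqrt s\big)$. The bound \eqref{eq:old} has $\sqrt s$ in place of $(sL)^{1/4}$.
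\item[(d)] For $s$-sparse $x$ and $\eta=0$, recovery is exact.
\end{itemize}
\end{remark}

Our last result concerns all sparse scenes at once.

\begin{theorem}\label{thm:rip}
Let $n\ge2$, $s\ge1$, $0<\varepsilon\le1/2$ and $D=\log(nN/\varepsilon)$. With probability at least $1-\varepsilon$,
\[
\delta_s\le C\Big(\frac{D^4}{\sqrt n}+\frac{D^8s}{n^{3/2}}\Big).
\]
In particular, if $n\ge C(s^{2/3}D^{16/3}+D^8)$, then with probability at least $1-\varepsilon$ the bound \eqref{eq:riperr} holds for all $x\in\C^N$ and all admissible noise vectors.
\end{theorem}

In terms of the number $m=n^2$ of rows, this is the RIP of order $m^{3/4}$ up to logarithms, whereas coherence gives $m^{1/2}$. For comparison, the explicit matrices of \cite{KuM} reach $m^{2/3-o(1)}$. We do not settle whether the scattering matrix has the RIP of nearly linear order in $m$.

\section{Stable sparse recovery from a family of certificates}\label{sec:general}

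Let $T\subset\Gamma$ with $|T|=s$, let $P$ be a matrix with $N$ columns, and let $w\in\C^T$. We call $v$ a \emph{dual certificate} for $(P,w)$ if
\begin{equation}\label{eq:cert}
P_T^*v=w,\qquad\|P_{T^c}^*v\|_\infty\le\tfrac12,\qquad\|v\|_2\le C\sqrt s .
\end{equation}
The criterion in \cite[Theorem 3.1]{HRS} uses a single certificate, for $w=\sgn(x)_T$. We gain in the error bound by using one more certificate for each cell outside $T$.

\begin{theorem}\label{thm:det}
Let $T$ index $s$ largest absolute entries of $x$. Let $P,Q$ be matrices with $\|Pz\|_2,\|Qz\|_2\le3\|\tA z\|_2$ for all $z\in\C^N$, and let $\mu>0$. Assume that
\begin{itemize}
\item[(i)] the columns $p_\ell$ of $P$ have unit norm, and $|\langle p_\ell,p_m\rangle|\le\mu$ for $\ell\ne m$;
\item[(ii)] $\sigma_{\min}(P_T)\ge c$, and $(P,\sgn(x)_T)$ has a dual certificate;
\item[(iii)] $(Q,\mu^{-1}P_T^*p_\ell)$ has a dual certificate for each $\ell\notin T$.
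\end{itemize}
If $\|e\|_2\le\eta n$, then every solution of \eqref{eq:bp} satisfies
\[
\|x-\widehat x\|_2\le C\eta+C\sqrt\mu\,\big(\sqrt s\,\eta+\sigma_s(x)_1\big).
\]
\end{theorem}

\begin{proof}
Put $h=\widehat x-x$ and $S=\sqrt s\,\eta+\sigma_s(x)_1$. Let $g$ equal $h$ on $T^c$ and zero on $T$. Both $x$ and $\widehat x$ are feasible, so $\|Ph\|_2,\|Qh\|_2\le6\eta$.

The first step is the standard one. From $\|x+h\|_1\le\|x\|_1$ and the certificate $v$ in (ii),
\[
\|g\|_1\le|\langle h_T,\sgn(x)_T\rangle|+2\sigma_s(x)_1\le|\langle Ph,v\rangle|+\tfrac12\|g\|_1+2\sigma_s(x)_1 .
\]
Hence $\|g\|_1\le CS$.

For $\ell\notin T$ let $v_\ell$ be the certificate in (iii). The vector $P^*p_\ell-\mu Q^*v_\ell-\mathbf e_\ell$ vanishes on $T$, and its entries have modulus at most $3\mu/2$. Taking its inner product with $h$ gives
\[
|(P^*Ph)_\ell-h_\ell|\le\mu\|v_\ell\|_2\|Qh\|_2+\tfrac32\mu\|g\|_1\le C\mu S .
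\]
Multiplying by $\overline{h_\ell}$ and summing over $\ell\notin T$, we get $\|g\|_2^2\le6\eta\|Pg\|_2+C\mu S^2$. By (i), $\|Pg\|_2\le\|g\|_2+\sqrt\mu\,\|g\|_1$. These two inequalities imply
\[
\|g\|_2+\|Pg\|_2\le C(\eta+\sqrt\mu\,S).
\]
Finally, $c\|h_T\|_2\le\|Ph\|_2+\|Pg\|_2$ by (ii).
\end{proof}

\section{Conditioning of subarrays}\label{sec:cond}

Throughout this section and the next, $T\subset\Gamma$ is fixed with $|T|=s$, and
\begin{equation}\label{eq:u}
u\ge\max\{3,\log N\},\qquad n^2\ge C_*\,u(s+u).
\end{equation}
We fix a small universal constant $\theta\in(0,1)$ and set $\Lambda:=\theta^2n^2/u$. The constants $C,c$ in the proofs do not depend on $\theta$. The constant $C_*$ is chosen after $\theta$, and is so large that
\begin{equation}\label{eq:Lambda}
\Lambda\ge18(n+s),\qquad 288\,n^2s/\Lambda^2\le u/4,\qquad n\ge24u .
\end{equation}

For $I\subset[n]$ let $\Psi_I=(\chi_m(t_j))_{j\in I,m\in T}$. With $\varphi(t)=(\overline{\chi_m(t)})_{m\in T}$ we have
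\[
\Psi_I^*\Psi_I=\sum_{j\in I}\varphi(t_j)\varphi(t_j)^*,\qquad\|\varphi(t)\|_2^2=s,\qquad\E\,\varphi(t_j)\varphi(t_j)^*=\Id .
\]
We call $I$ \emph{good} if $\|\Psi_I\|^2\le\Lambda$. This excludes large clusters. Subsets of good sets are good. The whole array need not be good with the probability that we require, but a good subarray can be found in a short list.

\begin{theorem}\label{thm:select}
There is a deterministic list of at most $e^{7u}$ pairs $(J,J')$ of disjoint subsets of $[n]$, with $|J|,|J'|\ge n/9$, such that with probability at least $1-e^{-u}$ both sets of some pair are good.
\end{theorem}

\subsection{Auxiliary results}

We use the matrix Chernoff and Bernstein inequalities \cite[Theorems 1.1 and 1.6]{Tropp}. We also use Hoeffding's inequality in the form
\begin{equation}\label{eq:hoeff}
\P\Big(\Big|\sum_{j\in I}\chi_d(t_j)\Big|^2>4|I|\tau\Big)\le4e^{-\tau},\qquad d\ne0 .
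\end{equation}
Let $\zeta,\zeta'$ be independent real vectors whose entries are independent, centered and bounded by one. The Hanson--Wright inequality \cite{RV13} states that for every matrix $M$ and $\tau\ge1$,
\begin{equation}\label{eq:HW}
|\zeta^\top M\zeta'|\le C\big(\sqrt\tau\,\|M\|_F+\tau\|M\|\big)
\end{equation}
with probability at least $1-e^{-\tau}$. The right-hand side also bounds the $L^\tau$-norm of $\zeta^\top M\zeta'$.

The next lemma is a form of the method of mixtures for self-normalized sums, see \cite{dLS,Delyon}.

\begin{lemma}\label{lem:self}
Let $Y_k$ be finitely many independent, bounded and centered random vectors in $\C^p$, and put $V=\sum_k(Y_kY_k^*+\E Y_kY_k^*)$. For $\kappa,\tau>0$,
\[
\P\Big(\|V\|\le\kappa\ \text{ and }\ \Big\|\sum_kY_k\Big\|_2^2>2\tr V+4\kappa\tau\Big)\le e^{-\tau}.
\]
\end{lemma}

\begin{proof}
Passing to $\R^{2p}$ preserves $\tr V$ and does not increase $\|V\|$, so we may assume that the vectors are real. Put $Y=\sum_kY_k$. The inequality $e^{y-y^2/2}\le1+y+y^2/2$, valid for all real $y$, gives $\E\exp(\langle\xi,Y\rangle-\xi^\top V\xi/2)\le1$ for each $\xi$. Averaging over $\xi\sim\mathcal N(0,\kappa^{-1}\Id)$ yields
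\[
\E\Big[\det(\Id+V/\kappa)^{-1/2}\exp\big(\tfrac12Y^\top(V+\kappa\Id)^{-1}Y\big)\Big]\le1 .
\]
So $Y^\top(V+\kappa\Id)^{-1}Y\le\tr V/\kappa+2\tau$ with probability at least $1-e^{-\tau}$. If $\|V\|\le\kappa$, the left-hand side is at least $\|Y\|_2^2/(2\kappa)$.
\end{proof}

We next show that the whole array is good with a probability that is not too small. The proof adapts the barrier method of \cite{BSS,SV}.

\begin{lemma}\label{lem:barrier}
The set $[n]$ is good with probability at least $\frac19\exp(-288n^2s/\Lambda^2)\ge e^{-u}$.
\end{lemma}

\begin{proof}
Let $a_0=\Lambda/2$ and $\beta=a_0^2/s$. For a positive semidefinite $s\times s$ matrix $M$ define
\[
U(M)=\min_{a\ge a_0,\ a>\|M\|}\Big\{a+\beta\tr\big[(a\Id-M)^{-1}-a^{-1}\Id\big]\Big\}.
\]
The minimum is attained, $U(0)=a_0$, and $U(M)\ge\max\{a_0,\|M\|\}$. Put $M_k=\Psi_{[k]}^*\Psi_{[k]}$ and
\[
W_k=\big(a_0+n+8k-U(M_k)\big)_+ .
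\]

Condition on $M_k$, where $k<n$, and suppose $W_k>0$. Let $a$ be a minimizer for $M_k$, and write $R=(a\Id-M_k)^{-1}$ and $\varphi=\varphi(t_{k+1})$. The derivative in $a$ is nonnegative at a minimizer, so $\beta\tr R^2\le1+\beta s/a^2\le2$. Also $\beta\tr(R-a^{-1}\Id)\le U(M_k)-a_0\le9n$. Since $\|\varphi\|_2^2/a\le1/4$, Markov's inequality gives
\[
\P(\varphi^*R\varphi>1/2)\le\P\big(\varphi^*(R-a^{-1}\Id)\varphi>1/4\big)\le p:=36n/\beta\le1/9 .
\]
If $\varphi^*R\varphi\le1/2$, then $a>\|M_{k+1}\|$, and the Sherman--Morrison formula gives $U(M_{k+1})\le U(M_k)+2\beta\varphi^*R^2\varphi$. Therefore
\[
\E[W_{k+1}\mid M_k]\ge(1-p)(W_k+8)-4\ge(1-p)W_k .
\]
The resulting inequality $\E[W_{k+1}\mid M_k]\ge(1-p)W_k$ is trivial if $W_k=0$. Hence $\E W_n\ge(1-p)^nn$. As $W_n\le9n$, we obtain $\P(W_n>0)\ge\frac19e^{-2pn}$. On this event $\|M_n\|<a_0+9n\le\Lambda$. It remains to note that $2pn=288n^2s/\Lambda^2$ and to use \eqref{eq:Lambda} and $u\ge3$.
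\end{proof}

\subsection{Proof of Theorem \ref{thm:select}}

The argument is in the spirit of the deletion method \cite{JR}. Divide $[n]$ into $g=\lceil8u\rceil$ groups of size at least $\lfloor n/g\rfloor$. Let $Z$ be the least number of groups whose removal leaves a good set. Changing the positions within one group changes $Z$ by at most one. By McDiarmid's inequality, each of the events $Z\ge\E Z+a$ and $Z\le\E Z-a$ has probability at most $e^{-2a^2/g}$.

Lemma~\ref{lem:barrier} gives $\P(Z=0)\ge e^{-u}$, so $\E Z\le\sqrt{gu/2}$. Hence $Z\le\sqrt{2gu}\le g/2$ with probability at least $1-e^{-u}$. There are at most $2^g\le e^{7u}$ unions of at least $g/2$ groups, and each has at least $n/4$ elements. Split each of them into two fixed parts of size at least $n/9$. \qed

\subsection{Estimates for a single block}

For disjoint $I,I'\subset[n]$ and $w\in\C^T$, extended by zero to $\Gamma$, define matrices indexed by $I\times I'$:
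\[
F=\Psi_I\diag(w)\Psi_{I'}^\top,\qquad F^\ell_{jk}=F_{jk}\,\overline{\chi_\ell(t_j+t_k)},\qquad X^\ell=F^\ell-w_\ell\one\one^\top .
\]
For nonempty $I,I'$, let $G(I,I')$ be the average of $\varphi(t_j+t_k)\varphi(t_j+t_k)^*$ over $I\times I'$. Then
\begin{equation}\label{eq:G}
(G(I,I')w)_\ell=\frac{\one^\top F^\ell\one}{|I||I'|}\quad(\ell\in T),\qquad w^*G(I,I')w=\frac{\|F\|_F^2}{|I||I'|}.
\end{equation}
We measure $w$ by $\nu(w):=\min\{\|w\|_\infty,\sqrt{u/s}\,\|w\|_2\}$.

\begin{lemma}\label{lem:block}
Fix $I,I',w$. Outside an event of probability $Ce^{-9u}$, the following holds whenever $I$ and $I'$ are good.
\begin{itemize}
\item[(a)] If $|I|,|I'|\ge n/18$, then $\|G(I,I')-\Id\|\le1/4$.
\item[(b)] If $\|F\|_F\le2n\|w\|_2$, then for all $\ell\in\Gamma$,
\begin{equation}\label{eq:block}
\|X^\ell\one\|_2+\|(X^\ell)^\top\one\|_2\le Cn\sqrt\Lambda\,\nu(w),\qquad|\one^\top X^\ell\one|\le C\theta n^2\nu(w).
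\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition on positions for which $I'$ is good. With $D_j=\diag\varphi(t_j)$, the matrix $G(I,I')$ is the average over $j\in I$ of the matrices $D_j\Psi_{I'}^*\Psi_{I'}D_j^*/|I'|$. These are independent and positive semidefinite, with mean $\Id$ and norm at most $\Lambda/|I'|$. By the matrix Chernoff inequality, the failure probability is at most $2s\exp(-cn^2/\Lambda)=2s\exp(-cu/\theta^2)$. This is at most $2e^{-9u}$ for small $\theta$.

(b) Assume $w\ne0$ and fix $\ell$. Write $X=X^\ell$ and $\alpha=3n\sqrt\Lambda\,\nu(w)$. Since $s\le\Lambda\le n^2/u$,
\begin{equation}\label{eq:alpha}
3n\|w\|_2\le\alpha,\qquad\min\{2\Lambda\|w\|_\infty,\,3n\|w\|_2\}\le\alpha/\sqrt u .
\end{equation}
Under the hypotheses of (b), we have $\|X\|_F\le3n\|w\|_2$ and $\|X\|\le(\Lambda+n)\|w\|_\infty$. So $\|X\|_F\le\alpha$ and $\|X\|\le\alpha/\sqrt u$.

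Given the positions in $I$, the columns of $X$ are independent and centered. The sum of their covariance matrices is unitarily equivalent to $|I'|\,\Psi_I\diag(|w_m|^21_{m\ne\ell})\Psi_I^*$. Its trace is at most $n^2\|w\|_2^2\le\alpha^2$. If $I$ is good, its norm is at most $\min\{n\Lambda\|w\|_\infty^2,n^2\|w\|_2^2\}\le\alpha^2/u$, by \eqref{eq:alpha}. We apply Lemma~\ref{lem:self} with $\kappa=2\alpha^2/u$ and $\tau=10u$. Outside an event of probability $e^{-10u}$, the hypotheses then imply $\|X\one\|_2^2\le84\alpha^2$. The same holds for $X^\top$.

Now condition instead on the positions in $I'$. The entries of $X\one$ are independent and centered, with variance
\[
\sum_{m\in T\setminus\{\ell\}}|w_m|^2|c_m|^2,\qquad c_m=\sum_{k\in I'}\chi_{m-\ell}(t_k).
\]
If $I'$ is good, then $\sum_{m\in T}|c_m|^2\le\Lambda n$. By \eqref{eq:hoeff}, $|c_m|^2\le44nu$ for all pairs $m\neq\ell$, outside one event of probability $4e^{-9u}$. So the variances sum to at most
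\[
\min\{n^2\Lambda\|w\|_\infty^2,\ 44n^2u\|w\|_2^2\}\le C\alpha^2 .
\]
Lemma~\ref{lem:self} with $p=1$, $\kappa=C\alpha^2$ and $\tau=10u$ now gives $|\one^\top X\one|\le C\sqrt u\,\alpha$, outside a further event of probability $e^{-10u}$. Since $\sqrt{u\Lambda}=\theta n$, a union bound over the $N\le e^u$ values of $\ell$ finishes the proof.
\end{proof}

\section{Nonuniform recovery}\label{sec:nonuniform}

The main probabilistic result is the following.

\begin{theorem}\label{thm:cert}
Assume \eqref{eq:u}, and let $w\in\C^T$ be fixed with $\|w\|_\infty\le1$. With probability at least $1-Ce^{-u}$, we have $\sigma_{\min}(\tA_T)\ge1/11$ and $(\tA,w)$ has a dual certificate.
\end{theorem}

We use two constructions. A moment computation works when $\log n$ is large compared with $\sqrt u$. An iterative construction works when $\log s$ is at most of order $\sqrt u$. Since $s\le n^2$, these two ranges cover all cases.

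\subsection{Counting antenna pairs}

Let $H=\Id-\tA^*\tA$. Write $H_T$ for its $T\times T$ submatrix and $H_{\ell,T}$ for the restriction of its $\ell$-th row to $T$. The moment expansion below follows \cite{CRT,HRS}. The gain comes from a finer count of the terms.

\begin{lemma}\label{lem:moment}
Let $q\ge2$ be even, and let $0<\delta\le1$ satisfy $qs\le\delta n^2$ and $3qe^{8\sqrt q}\le\delta n$. If $q=2Mk$ with positive integers $M,k$, then for $\ell\in\Gamma$ and $\|w\|_\infty\le1$,
\[
\E|H_{\ell,T}H_T^{k-1}w|^{2M}\le(9\delta)^{q/2}.
\]
Moreover, $\E\tr H_T^q\le s(9\delta)^{q/2}$.
\end{lemma}

\begin{proof}
The diagonal of $H$ vanishes, and $H_{mm'}=-n^{-2}\sum_{j,j'}\chi_{m'-m}(t_j+t_{j'})$ for $m\ne m'$. The first expectation is therefore a sum over $2M$ walks of length $k$ that start at $\ell$ and continue in $T$, and over sequences of antenna pairs $(j_i,j_i')_{i\le q}$, with one pair for each step. Let $\mathbf m\in T^q$ list the points visited. Let $d_i\ne0$ be the increment of step $i$, with the sign reversed for the conjugated walks. Put $z_i=\mathbf e_{j_i}+\mathbf e_{j_i'}\in\R^n$. Each term has modulus at most $n^{-2q}$, and its expectation vanishes unless
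\begin{equation}\label{eq:constraint}
\sum_{i=1}^qz_i\otimes d_i=0 .
\end{equation}
The list $(d_i)$ arises from $\mathbf m$ by an invertible $q\times q$ matrix and a translation. If the $z_i$ span a space of dimension $r$, then \eqref{eq:constraint} determines $r$ entries of $\mathbf m$ from the others, so it has at most $s^{q-r}$ solutions. Because $d_i\neq0$, there is no solution if some antenna occurs in exactly one pair. We may thus restrict to sequences in which at most $q$ antennas occur.

Read the pairs in order. A pair has \emph{type 1} if it consists of two distinct antennas that have not occurred before. It has \emph{type 3} if $z_i$ is in the span of $z_1,\dots,z_{i-1}$. All other pairs have \emph{type 2}. Fix one of the at most $3^q$ patterns of types, with $a$, $b$ and $f$ pairs of types 1, 2 and 3. Then $a\le q/2$ and $q-r=f$.

A pair of type 1 can be chosen in at most $n^2$ ways. A pair of type 2 contains an earlier antenna or has the form $(j,j)$, so it can be chosen in at most $3qn$ ways.

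We claim that a pair of type 3 can be chosen in at most $q+16b^2$ ways. Let $V$ consist of the antennas in the earlier pairs of type 2, together with both antennas of each earlier pair of type 1 that meets one of those pairs. Pairs of type 1 are disjoint, so $|V|\le4b$. At most $16b^2$ choices lie inside $V$. Suppose instead that the pair contains an antenna $j\notin V$. The span of the earlier vectors is generated by those of types 1 and 2. So $j$ belongs to a pair $\{j,j''\}$ of type 1 that meets no other earlier pair of type 1 or 2. Every vector in the span then has equal coordinates at $j$ and $j''$, and the new pair must be $(j,j'')$ or $(j'',j)$. This gives at most $2a\le q$ further choices, and proves the claim.

The inequality $1+y^2\le e^y$ for $y\ge0$ gives $(1+16b^2/q)^f\le e^{4b\sqrt q}$. The pattern therefore contributes at most
\[
n^{-2q}\,s^f\,n^{2a}(3qn)^b(q+16b^2)^f\le\Big(\frac{3qe^{4\sqrt q}}n\Big)^b\Big(\frac{qs}{n^2}\Big)^f\le\delta^{q-a}\le\delta^{q/2}.
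\]
Summing over the patterns proves the first bound. For the trace, sum over the starting point $\ell\in T$ and apply the same count to a single walk of length $q$, dropping the requirement that it returns to $\ell$.
\end{proof}

\subsection{Construction of a dual certificate for large arrays}\label{sec:large}

Let $K=\lceil u\rceil$ and $\delta=e^{-3}/225$. There is a universal constant $C_0$ such that \eqref{eq:u} and
\begin{equation}\label{eq:large}
\log n\ge C_0\sqrt u
\end{equation}
imply the hypotheses of Lemma~\ref{lem:moment} for all even $q\le4K$. We prove Theorem~\ref{thm:cert} under \eqref{eq:large}.

For $1\le k\le K$ take $M=\lceil K/k\rceil$, so that $K\le Mk\le2K$. Markov's inequality gives
\[
\P\big(|H_{\ell,T}H_T^{k-1}w|>5^{-k}\big)\le(225\delta)^{Mk}\le e^{-3K}.
\]
With $q=2K$ it also gives $\P(\|H_T\|>1/5)\le se^{-3K}$. Since $s\le N\le e^K$, with probability at least $1-2e^{-K}$ none of these events occurs for any $\ell\in\Gamma$ and $k\le K$.

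In that case $\sigma_{\min}(\tA_T)^2\ge4/5$. The vector $v=\tA_T(\Id-H_T)^{-1}w$ satisfies $\tA_T^*v=w$ and $\|v\|_2^2\le5s/4$. For $\ell\notin T$, we have $\|H_{\ell,T}\|_2\le\sqrt s$, and the Neumann series gives
\[
|(\tA^*v)_\ell|\le\sum_{k\ge1}|H_{\ell,T}H_T^{k-1}w|\le\sum_{k\le K}5^{-k}+s\sum_{k>K}5^{1-k}\le\frac14+\frac54\Big(\frac e5\Big)^K\le\frac12 .
\]
So $v$ is a dual certificate.

\subsection{Construction of a dual certificate for small arrays}

Now assume that \eqref{eq:large} fails. Then
\[
R:=\lceil\log_2s\rceil+8\le C\sqrt u .
\]
By Theorem~\ref{thm:select}, it suffices to prove the following for each pair $(J,J')$ in the list: the probability that $J$ and $J'$ are good but the conclusion of Theorem~\ref{thm:cert} fails is at most $Ce^{-8u}$.

We use a variant of the golfing scheme \cite{Gross,CP}. Blocks of antennas that are fixed in advance would be too small to reduce the residual with the required probability. We therefore choose the blocks at random, and show that for all but a small set of arrays some choice succeeds.

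\medskip\noindent\emph{Step 1: the iteration.}
For $1\le i\le R$ let $q_i=\max\{i^{-2},R^{-1}\}/200$, so that $\sum_iq_i\le3/200$. Start with $I_1=J$. At stage $i$, put each element of $I_i$ into a set $S_i$ with probability $q_i$, and let $I_{i+1}=I_i\setminus S_i$. Define $I_i'$ and $S_i'$ from $J'$ in the same way. All these \emph{choices} are made independently of each other and of the array. By Markov's inequality, with probability at least $0.94$,
\begin{equation}\label{eq:sizes}
|I_i|,|I_i'|\ge n/18\qquad\text{for all }i\le R .
\end{equation}

Let $w^{(0)}=w$. At stage $i$, form the matrices $F$ and $F^\ell$ from $(I_i,I_i',w^{(i-1)})$, and set
\[
v^{(i)}_{jk}=\frac{n\,F_{jk}}{q_i^2|I_i||I_i'|}\quad\text{for }(j,k)\in S_i\times S_i',\qquad w^{(i)}=w^{(i-1)}-\tA_T^*v^{(i)} .
\]
The other entries of $v^{(i)}$ are zero. With the centered vectors $\zeta=\one_{S_i}-q_i\one$ and $\zeta'=\one_{S'_i}-q_i\one$,
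\begin{equation}\label{eq:decomp}
(\tA^*v^{(i)})_\ell=\frac1{|I_i||I_i'|}\Big(\one^\top F^\ell\one+\frac{\zeta^\top F^\ell\one+\one^\top F^\ell\zeta'}{q_i}+\frac{\zeta^\top F^\ell\zeta'}{q_i^2}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: fixing the array.}
Call stage $i$ \emph{regular} if $|I_i|,|I_i'|\ge n/18$, if $\|G(I_i,I_i')-\Id\|\le1/4$, and if \eqref{eq:block} holds for $(I_i,I_i',w^{(i-1)})$ and all $\ell$. Call it \emph{clean} if \eqref{eq:block} holds for $(S_i,S_i',w^{(i-1)})$ and all $\ell$. By \eqref{eq:G}, the bound on $G(I_i,I_i')$ implies
\begin{equation}\label{eq:frob}
\|F\|_F\le2n\|w^{(i-1)}\|_2 ,
\end{equation}
and the same bound then holds for the submatrix on $S_i\times S_i'$.

Fix choices that satisfy \eqref{eq:sizes}. Then $w^{(i-1)}$ depends only on the positions of the antennas selected before stage $i$. So it is independent of the positions in $I_i\cup I_i'$, and Lemma~\ref{lem:block} applies conditionally. The probability that $J,J'$ are good but some stage is not regular or not clean is thus at most $CRe^{-9u}\le Ce^{-8u}$.

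By Fubini's theorem and Markov's inequality, all arrays outside a set of probability $Ce^{-8u}$ have the following property: if $J,J'$ are good, then with probability at least $0.9$ over the choices all stages are regular and clean. Fix such an array with $J,J'$ good. From now on only the choices are random. Note that regularity of stage $i$ is determined by the choices made before that stage. Since stage 1 is regular,
\[
\sigma_{\min}(\tA_T)^2\ge\tfrac34|J||J'|/n^2\ge11^{-2}.
\]

\medskip\noindent\emph{Step 3: early stages.}
Let $i_0=\lceil\log_2u\rceil$. Consider a regular stage $i\le\min\{i_0,R\}$, condition on the earlier choices, and write $\omega=\theta n^2\|w^{(i-1)}\|_\infty$. By \eqref{eq:block}, \eqref{eq:frob} and $n+s\le\Lambda$,
\[
\|F^\ell\one\|_2+\|(F^\ell)^\top\one\|_2+\|F^\ell\|_F\le C\omega/\sqrt u,\qquad\|F^\ell\|\le\Lambda\|w^{(i-1)}\|_\infty\le\omega/u .
\]
Apply Hoeffding's inequality and \eqref{eq:HW} with $\tau=C\log(sR)\le C\sqrt u$. With conditional probability at least $1-1/(10R)$, the three random forms in \eqref{eq:decomp} have modulus at most $Cu^{-1/4}\omega$ for all $\ell\in T$. The first term in \eqref{eq:decomp} is controlled by \eqref{eq:block}. Since $q_i^{-2}\le Ci_0^4\le Cu^{1/4}$, we get for small $\theta$
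\begin{equation}\label{eq:early}
\|w^{(i)}\|_\infty\le C\theta\big(1+q_i^{-2}u^{-1/4}\big)\|w^{(i-1)}\|_\infty\le\tfrac12\|w^{(i-1)}\|_\infty .
\end{equation}

\medskip\noindent\emph{Step 4: late stages.}
Consider a regular stage $i$ with $i_0<i\le R$, and again condition on the earlier choices. The three random forms in \eqref{eq:decomp} are centered and uncorrelated. Moreover,
\[
\sum_{\ell\in T}\|F^\ell\one\|_2^2=\|F\,\overline{\Psi_{I_i'}}\|_F^2\le\Lambda\|F\|_F^2,
\]
and likewise for the transposes. By \eqref{eq:G} and \eqref{eq:frob}, the conditional expectation of $\|w^{(i)}\|_2^2$ is at most
\[
\frac{\|w^{(i-1)}\|_2^2}{16}+\frac C{n^4}\Big(\frac{2\Lambda}{q_i}+\frac s{q_i^2}\Big)\|F\|_F^2
\le\Big(\frac1{16}+\frac{C\theta^2}{q_i^2u}\Big)\|w^{(i-1)}\|_2^2\le\frac18\|w^{(i-1)}\|_2^2 .
\]
The last step holds for small $\theta$ because $q_i^{-1}\le200R\le C\sqrt u$.

Let $E_i$ be the event that stages $1,\dots,i$ are regular and that \eqref{eq:early} holds at all early stages. Induction gives $\E[\|w^{(i)}\|_2^2\,1_{E_i}]\le8^{i_0-i}4^{-i_0}s$. Hence
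\[
\sum_{i_0<i\le R}\P\big(E_i\text{ and }\|w^{(i)}\|_2>3\cdot2^{-i}\sqrt s\big)\le\frac19\sum_{i>i_0}2^{i_0-i}=\frac19 .
\]

\medskip\noindent\emph{Step 5: the certificate.}
Since $0.9-1/10-1/9>0$, there are choices for which all stages are regular and clean and, for $0\le i\le R$,
\[
\|w^{(i)}\|_2\le3\cdot2^{-i}\sqrt s,\qquad\nu(w^{(i)})\le3\cdot2^{-i/2}.
\]
For the second bound we used \eqref{eq:early} if $i\le i_0$, and $\sqrt u\le2^{i/2}$ if $i>i_0$. Fix such choices.

For $\ell\notin T$ we have $X^\ell=F^\ell$. So cleanness, \eqref{eq:frob} and $q_i^{-2}\le Ci^4$ give
\[
\|\tA_{T^c}^*v^{(i)}\|_\infty\le C\theta\,i^42^{-i/2},\qquad\|v^{(i)}\|_2\le Ci^42^{-i}\sqrt s .
\]
For small $\theta$, the first bounds sum to at most $1/4$. The second bounds sum to at most $C\sqrt s$. Finally, $v^\circ=\tA_T(\tA_T^*\tA_T)^{-1}w^{(R)}$ satisfies
\[
\|\tA^*v^\circ\|_\infty\le\|v^\circ\|_2\le33\cdot2^{-R}\sqrt s\le1/4 .
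\]
Thus $v=v^\circ+\sum_iv^{(i)}$ satisfies \eqref{eq:cert}. Together with Section~\ref{sec:large}, this proves Theorem~\ref{thm:cert}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Split the antennas into two fixed sets of size at least $n/3$. Let $P$ and $Q$ be the normalized scattering matrices of these two subarrays. They are independent, and $\|Pz\|_2,\|Qz\|_2\le3\|\tA z\|_2$ for all $z$. Let $T$ index $s$ largest absolute entries of $x$. Take $u=C'L$ with a large universal constant $C'$. If the constant in \eqref{eq:cond} is large enough, both subarrays satisfy \eqref{eq:u}.

The inner product of two distinct columns of $P$ is the square of the average of a nontrivial character over the first subarray. By \eqref{eq:hoeff}, condition (i) of Theorem~\ref{thm:det} holds with $\mu=12u/n$, except with probability $4N^2e^{-u}$. Theorem~\ref{thm:cert} applied to $P$ gives (ii).

Now condition on a matrix $P$ that satisfies (i). For $\ell\notin T$, the vector $\mu^{-1}P_T^*p_\ell$ is then fixed and has entries of modulus at most one. Theorem~\ref{thm:cert} applied to $Q$, once for each $\ell$, gives (iii). The total failure probability is at most $CN^2e^{-u}\le\varepsilon$, and Theorem~\ref{thm:det} yields \eqref{eq:err}. \qed

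\section{Uniform recovery}\label{sec:rip}

We now prove Theorem~\ref{thm:rip}. We reduce to flat vectors as in \cite{BDFKK}, and bound a chaos process by chaining in two norms as in \cite{PRT}. The covering numbers come from Maurey's empirical method, as in \cite{RV08}. The new ingredient is to apply that method to entrywise products in the operator norm.

\subsection{Reduction to a chaos process}

Let $\mathcal K=\{|R|^{-1/2}\one_R:R\subset\Gamma,\ 1\le|R|\le s\}$ and
\[
Z=\max_{x,y\in\mathcal K}|\langle\tA x,\tA y\rangle-\langle x,y\rangle| .
\]
Consider a nonnegative $s$-sparse vector $x$ with ordered entries $x_1^*\ge x_2^*\ge\cdots$. Decomposing it into level sets writes it as a nonnegative combination of elements of $\mathcal K$. The coefficients sum to
\[
\sum_{i\le s}x_i^*(\sqrt i-\sqrt{i-1})\le\sqrt{1+\log s}\,\|x\|_2 .
\]
We may assume $s\le N$. Splitting a complex vector into four nonnegative parts, we find
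\begin{equation}\label{eq:flat}
\delta_s\le4(1+\log s)Z\le CDZ .
\end{equation}

Let $\Phi=(\chi_\ell(t_j))_{j\in[n],\ell\in\Gamma}$. We use the RIP for independent samples, see \cite{RV08} and \cite[Theorem 12.32]{FR}. It implies that if
\[
n\ge Cr\max\{\log^2(4r)\log(8N)\log(9n),\ \log(1/\varepsilon')\},
\]
then with probability at least $1-\varepsilon'$ we have $\|\Phi_R\|^2\le2n$ for all $|R|\le r$. For $r=1$ this bound always holds. Take $\varepsilon'=n^{-2D}$ and $r=\max\{1,\lfloor cn/D^4\rfloor\}$, and split larger sets into pieces of size at most $r$. With probability at least $1-n^{-2D}$,
\begin{equation}\label{eq:Delta}
\|\Phi_R\|^2\le\Delta:=C(n+D^4s)\qquad\text{for all }|R|\le s .
\end{equation}
We take $C\ge1$ here. Let $(t'_j)$ be an independent copy of $(t_j)$, with matrix $\Phi'$. Let $\mathcal E$ be the event that \eqref{eq:Delta} holds for each of the four uniform samples $(t_j)$, $(t_j')$, $(2t_j)$ and $(t_j+t_j')$. Then $\P(\mathcal E^c)\le4n^{-2D}$.

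For $z=(x,y)\in\mathcal K^2$ put $f_x=\sum_\ell x_\ell\chi_\ell$ and $h_z=f_x\overline{f_y}-\langle x,y\rangle$. Then
\[
n^2Z=\max_z\Big|\sum_{j,k}h_z(t_j+t_k)\Big| .
\]
The kernel $h_z(t+t')$ has mean zero in each variable separately, and $|h_z|\le2s$. Hence $\mathcal E^c$ contributes at most $Cs$ to the $L^D$-norm of any such maximum of sums with at most $n^2$ terms. On $\mathcal E$, the Cauchy--Schwarz inequality bounds the diagonal sums $\sum_jh_z(2t_j)$ and $\sum_jh_z(t_j+t_j')$ by $2\Delta$.

We remove the diagonal and apply the decoupling inequality \cite[Theorem 3.1.1]{dG}, which replaces $t_k$ by $t'_k$ at the cost of a universal factor in the $L^D$-norm. We then restore the diagonal and symmetrize in each of the two samples. With independent Rademacher vectors $\zeta,\zeta'$, this gives
\begin{equation}\label{eq:chaos}
n^2\|Z\|_{L^D}\le C\Big\|1_{\mathcal E}\max_{z\in\mathcal K^2}|\zeta^\top M_z\zeta'|\Big\|_{L^D}+CD\Delta,
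\end{equation}
where
\[
M_z=F_x\circ\overline{F_y},\qquad F_x=\Phi\diag(x)\Phi'^\top=\big(f_x(t_j+t_k')\big)_{j,k}.
\]
The constant part of $h_z$ was absorbed using $\|(\zeta^\top\one)(\one^\top\zeta')\|_{L^D}\le CDn$.

\subsection{A covering estimate}

Fix samples in $\mathcal E$. For a matrix $Y$, let $r(Y)$ be the largest Euclidean norm of a row or a column. For $x\in\mathcal K$ the entries of $F_x$ are bounded by $\sqrt s$, and \eqref{eq:Delta} gives $r(F_x)\le\sqrt\Delta$. In particular $\|F_x\|\le\|F_x\|_F\le\sqrt{n\Delta}$. By the Cauchy--Schwarz inequality, $\|X\circ Y\|\le r(X)r(Y)$. Therefore
\begin{equation}\label{eq:diam}
\|M_z\|\le\Delta,\qquad\|M_z\|_F\le\Delta\sqrt n .
\end{equation}

\begin{lemma}\label{lem:cover}
For each integer $1\le p\le n$ there is a map $\pi_p:\mathcal K^2\to\mathcal K^2$ with at most $e^{4pD}$ values such that, for all $z$,
\[
\|M_z-M_{\pi_pz}\|_F\le C\Delta\sqrt{n/p},\qquad\|M_z-M_{\pi_pz}\|\le C\Delta\sqrt{Dn}/p .
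\]
\end{lemma}

\begin{proof}
Let $x=a^{-1/2}\one_R$ with $a=|R|$. Draw $\ell_1,\dots,\ell_p$ independently and uniformly from $R$, and put $x'=(\sqrt a/p)\sum_i\mathbf e_{\ell_i}$. Then $\E x'=x$. By Hoeffding's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:entry}
\max_{j,k}|(F_x-F_{x'})_{jk}|\le C\sqrt{sD/p}\le C\sqrt{\Delta/p} .
\end{equation}

Let $Y$ be a fixed $n\times n$ matrix. Then $F_{x'}\circ Y=\sum_iY_i$, where $Y_i=(\sqrt a/p)\diag(\Phi\mathbf e_{\ell_i})\,Y\diag(\Phi'\mathbf e_{\ell_i})$. We have $\|Y_i\|=\sqrt a\,\|Y\|/p$. By the Schur product theorem,
\[
\sum_i\E Y_iY_i^*=\frac1p(\Phi_R\Phi_R^*)\circ(YY^*)\preceq\frac\Delta p\Id\circ(YY^*)\preceq\frac\Delta p\,r(Y)^2\Id .
\]
The same bound holds for $\sum_i\E Y_i^*Y_i$. Since $D\sqrt a\le\sqrt\Delta$, the matrix Bernstein inequality shows that with probability at least $0.9$,
\begin{equation}\label{eq:maurey}
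\|(F_x-F_{x'})\circ Y\|\le C\sqrt\Delta\,\Big(\sqrt{D/p}\;r(Y)+\|Y\|/p\Big).
\end{equation}

Let $z=(x,y)$, and suppose first that $p\ge\sqrt n$. Choose $x'$ that satisfies \eqref{eq:entry}, and \eqref{eq:maurey} for both $Y=\overline{F_y}$ and $Y=\one\one^\top$. These three bounds give, in turn,
\[
r(F_{x'})\le C\sqrt{n\Delta/p},\qquad\|(F_x-F_{x'})\circ\overline{F_y}\|\le C\Delta\sqrt{Dn}/p,\qquad\|F_{x'}\|\le C\sqrt{Dn\Delta}.
\]
Next choose $y'$ that satisfies the analogues of \eqref{eq:entry} and of \eqref{eq:maurey} with $Y=\overline{F_{x'}}$. Then $\|(F_y-F_{y'})\circ\overline{F_{x'}}\|\le C\Delta\sqrt{Dn}/p$. Consequently
\begin{equation}\label{eq:approx}
\|M_z-F_{x'}\circ\overline{F_{y'}}\|\le C\Delta\sqrt{Dn}/p .
\end{equation}
If $p<\sqrt n$, choose $x'$ and $y'$ subject only to \eqref{eq:entry}.

There are at most $(sN^p)^2\le e^{4pD}$ possible pairs $(x',y')$. Group the elements of $\mathcal K^2$ according to their pair, and let $\pi_p$ map each group to one of its members. The operator norm bound follows from \eqref{eq:approx} if $p\ge\sqrt n$, and from \eqref{eq:diam} otherwise. For the Frobenius bound, write $\pi_pz=(\tilde x,\tilde y)$ and
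\[
M_z-M_{\pi_pz}=(F_x-F_{\tilde x})\circ\overline{F_y}+F_{\tilde x}\circ\overline{(F_y-F_{\tilde y})} .
\]
By \eqref{eq:entry}, the two differences have entries bounded by $C\sqrt{\Delta/p}$. The other two factors have Frobenius norm at most $\sqrt{n\Delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rip}}

Let $p$ run through the powers of two up to $n$, and let $p_*$ be the largest of them. Write
\[
M_z=M_{\pi_1z}+\sum_{2\le p\le p_*}\big(M_{\pi_pz}-M_{\pi_{p/2}z}\big)+\big(M_z-M_{\pi_{p_*}z}\big).
\]
By Lemma~\ref{lem:cover} and \eqref{eq:diam}, the term at level $p$ takes at most $e^{8pD}$ values as $z$ varies. It has Frobenius norm at most $C\Delta\sqrt{n/p}$ and operator norm at most $C\Delta\sqrt{Dn}/p$. We use the moment form of \eqref{eq:HW} with $\tau=8pD$. The $L^\tau$-norm of a maximum of at most $e^\tau$ random variables is at most $e$ times the largest of their $L^\tau$-norms. So each of the at most $CD$ levels contributes at most $CD^{3/2}\Delta\sqrt n$ to \eqref{eq:chaos}.

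For the last term we use $|\zeta^\top M\zeta'|\le n\|M\|$ and $p_*>n/2$, which gives $C\Delta\sqrt{Dn}$. Altogether,
\[
\|Z\|_{L^D}\le CD^{5/2}\Delta\,n^{-3/2}.
\]
By Markov's inequality, $Z\le e\|Z\|_{L^D}$ with probability at least $1-e^{-D}\ge1-\varepsilon$. With \eqref{eq:flat} we obtain $\delta_s\le CD^{7/2}(n+D^4s)n^{-3/2}$, which implies the stated bound. Applying it with $2s$ in place of $s$ gives the last assertion. \qed

\section{Lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:lower}}

We construct a scene whose echo is nearly invisible when the points $t_j+t_k$ miss a small square. Translating $\Gamma$ only multiplies the rows of $A$ by phases. So we may assume that $\Gamma$ contains all $m\in\Z^2$ with $\|m\|_\infty\le\sqrt N/3$.

Fix a smooth function $\psi$ supported in $(-1,1)^2$ with $\psi(0)=1$. For $0<r\le1/4$, regard $\psi(t/r)$ as a function on the torus. Its Fourier coefficients are $g_m=r^2\widehat\psi(rm)$. They sum to one, and for every $p\ge1$,
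\begin{equation}\label{eq:tail}
\sum_{\|m\|_\infty>a/r}|g_m|\le C_p\,a^{-p}\qquad(a\ge1),
\end{equation}
with $C_p$ independent of $r$. Choose a universal $\kappa\ge1$ such that $C_1/\kappa\le1/4$. Put $s_0=(12\kappa)^2$ and $r=3\kappa/\sqrt s\le1/4$. The set $T=\{m\in\Z^2:\|m\|_\infty\le\sqrt s/3\}$ lies in $\Gamma$ and has at most $s$ elements. Let $h=(g_m)_{m\in\Gamma}$, and let $x$ equal $h$ on $T$ and zero elsewhere. By \eqref{eq:tail}, $\|x\|_1\ge3/4$ and $\|x-h\|_1\le1/4$.

Let $\mathcal H$ be the event that no point $t_j+t_k$ lies in $Q=(-r,r)^2$. On $\mathcal H$, the full Fourier series vanishes at all these points. Taking $p=6/\gamma$ in \eqref{eq:tail}, we get for large $N$
\[
|(Ah)_{jk}|\le\sum_{m\notin\Gamma}|g_m|\le C_p(N/s)^{-p/2}\le N^{-2}=:\eta .
\]
So $x-h$ is feasible in \eqref{eq:bp} for $y=Ax$, and every solution has $\|\widehat x\|_1\le1/4$. If $N>2K$, it follows that
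\[
\|x-\widehat x\|_2\ge\frac{\|(x-\widehat x)_T\|_1}{\sqrt s}\ge\frac1{2\sqrt s}>K\sqrt s\,\eta .
\]
The hypothesis of the theorem therefore forces $\P(\mathcal H)\le\varepsilon$.

The square $Q$ has measure $|Q|=36\kappa^2/s$. Given $t_1,\dots,t_{j-1}$, the point $t_j$ must avoid $j-1$ translates of $Q$ and the set $\{t:2t\in Q\}$. These have total measure at most $n|Q|$. If $n|Q|\le1/2$, then
\[
\P(\mathcal H)\ge(1-n|Q|)^n\ge\exp(-2n^2|Q|).
\]
If $n|Q|>1/2$, we use instead that $\mathcal H$ occurs when all $t_j$ lie in $[1/8,3/8]^2$, so that $\P(\mathcal H)\ge16^{-n}$. In both cases $\P(\mathcal H)\ge\exp(-Cn^2/(n+s))$. Hence $n^2\ge c(n+s)\log(1/\varepsilon)$. In particular $n\ge c\log(1/\varepsilon)$, and inserting this bound proves the theorem. \qed

\subsection{An obstruction to the restricted isometry property}

Finally, we show that the RIP fails in part of the range covered by Theorem~\ref{thm:main}, so that no argument based on it could prove that theorem. An analogous squared logarithm is known for matrices with independent subexponential columns \cite{ALPT}.

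\begin{proposition}\label{prop:norip}
Let the antenna positions be arbitrary, and let $2\le s\le N$. If $\delta_s\le1/2$, then $n^2\ge\frac12s\lfloor\log_{16}(N/s)\rfloor^2$.
\end{proposition}

\begin{proof}
Let $k=\min\{n,\lfloor\log_{16}(N/s)\rfloor\}$, and divide the unit circle into 16 equal arcs. By the pigeonhole principle there is a set $T$ of $s$ cells such that, for each $j\le k$, the values $\chi_\ell(t_j)$ with $\ell\in T$ lie in a single arc. For $i,j\le k$, the values $\chi_\ell(t_i+t_j)$ with $\ell\in T$ then lie in an arc of angle $\pi/4$. So $x=\one_T/\sqrt s$ satisfies
\[
\tfrac32\ge\|\tA x\|_2^2\ge\cos^2(\pi/8)\,sk^2/n^2\ge0.85\,sk^2/n^2 .
\]
As $s\ge2$, this excludes $k=n$, and the claim follows.
\end{proof}

\end{document}
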